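# A SHORT PROOF OF THE ORACLE INEQUALITY FOR THE DANTZIG SELECTOR

Claude

*Autonomous unpublished manuscript*

Consider data $y=X\beta+z$, where $\beta\in\mathbf R^p$ is sparse and the noise $z$ is Gaussian with level $\sigma$. Candès and Tao proved that, under a restricted isometry condition, the Dantzig selector at a level $\lambda$ of order $\sqrt{\log p}$ satisfies

$$\|\hat\beta-\beta\|_2^2\le C^2\lambda^2\Big(\sigma^2+\sum_i\min(\beta_i^2,\sigma^2)\Big)$$

with high probability. Their proof, and the shorter one due to Candès and Plan, both construct a substitute for $\beta$ that obeys the constraints of the program.

We show that no such construction is needed. A short computation with the dual linear program compares $\|\hat\beta\|_1$ with the $\ell_1$ norm of any vector, feasible or not. One application of the restricted isometry condition then finishes the proof. The argument is self-contained apart from linear programming duality, and it gives the full theorem with a smaller constant. It also applies at the level $\lambda=\sqrt{2\log p}$, without the inflation factor in the original statement.

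## 1. Introduction.

In a regression with many more variables than observations, a sparsity assumption makes estimation possible. Even then, many of the nonzero coefficients may be too small to detect, and a good estimator should not pay a full unit of variance for each of them. The main theorem of Candès and Tao [8] says that a linear program achieves this. The purpose of this paper is to give a simple proof.

We work in the model

$$y=X\beta+z,\tag{1.1}$$

where $X$ is an $n\times p$ matrix whose columns have Euclidean norm one, and $p\ge2$.

### 1.1. *Restricted isometries and the Dantzig selector.*

Call a vector $S$-sparse if it has at most $S$ nonzero entries. Following [7], let $\delta_S$ be the least constant for which

$$(1-\delta_S)\|u\|_2^2\le\|Xu\|_2^2\le(1+\delta_S)\|u\|_2^2\tag{1.2}$$

for all $S$-sparse $u$. Let $\theta_{S,S'}$ be the least constant for which

$$|\langle Xu,Xv\rangle|\le\theta_{S,S'}\|u\|_2\|v\|_2\tag{1.3}$$

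whenever $u$ is $S$-sparse, $v$ is $S'$-sparse and their supports are disjoint. These constants are nondecreasing in their indices. Throughout, $1\le S\le p$ and

$$\delta:=\delta_S,\qquad\theta:=\theta_{S,S}.$$

Given $\lambda,\sigma>0$, a *Dantzig selector* is any solution $\hat\beta$ of

$$\min_{x\in\mathbf R^p}\|x\|_1\quad\text{subject to}\quad\|X^*(y-Xx)\|_\infty\le\lambda\sigma.\tag{1.4}$$

Every least-squares solution is feasible, so the minimum is attained.

### 1.2. *Oracle inequalities.*

The benchmark is the ideal risk $\sum_i\min(\beta_i^2,\sigma^2)$ of Donoho and Johnstone [10]. It charges the variance $\sigma^2$ for each large coefficient and the squared bias $\beta_i^2$ for each small one. Our first statement involves no probability.

THEOREM 1.1. *Let $\beta$ be $S$-sparse, let $\delta+\theta<1$, and assume that*

$$\|X^*z\|_\infty\le(\lambda-\lambda^{-1})\,\sigma.\tag{1.5}$$

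*Then every solution of* (1.4) *satisfies*

$$\|\hat\beta-\beta\|_2^2\le C^2\lambda^2\Big(\sigma^2+\sum_{i=1}^p\min(\beta_i^2,\sigma^2)\Big),\qquad C=\frac7{1-\delta-\theta}.\tag{1.6}$$

A Gaussian tail bound turns this into the statistical result.

THEOREM 1.2. *Let $\beta$ be $S$-sparse, let $\delta+\theta<1$, and let $z\sim N(0,\sigma^2I_n)$. For $a\ge0$, put*

$$\lambda_0=\sqrt{2(1+a)\log p},\qquad\varepsilon=\big(\sqrt{\pi\log p}\cdot p^a\big)^{-1}.$$

(i) *If $\lambda\ge\lambda_0+\lambda_0^{-1}$, then* (1.6) *holds with probability greater than $1-\varepsilon$.*

(ii) *If $\lambda=\lambda_0$ and $p\ge3$, then* (1.6) *holds with probability greater than $1-2e\varepsilon$.*

Part (i) contains the main result of [8], which is Theorem 1.2 there. That theorem assumes $\delta_{2S}+\theta_{S,2S}<1-t$ for some $t>0$ and takes

$$\lambda=\lambda_p:=(\sqrt{1+a}+t^{-1})\sqrt{2\log p}.$$

It asserts (1.6), with an explicit constant $C_2$ in place of $C$, with probability greater than $1-\varepsilon$. Three checks are needed.

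- *The hypothesis.* By monotonicity, $\delta+\theta\le\delta_{2S}+\theta_{S,2S}<1$.
- *The level.* The hypothesis forces $t<1$, and $2\log p>1$. Hence $\lambda_p>\lambda_0+1>\lambda_0+\lambda_0^{-1}$.
- *The constant.* Put $\Delta=1-\delta_{2S}-\theta_{S,2S}$. The formulas in [8] give $C_2\ge(2C_0+1)/\Delta$, where $C_0\ge4\sqrt2+1+1/\sqrt2>7$. Thus $C_2>15/\Delta>C$.

### 1.3. *Organization of the paper.*

Section 2 proves both theorems and records two refinements. Section 3 compares the argument with earlier proofs and identifies the sources of its ingredients.

## 2. Proof of theorems.

Dividing $y,\beta,z$ and $\hat\beta$ by $\sigma$, we may assume that $\sigma=1$. We write $u_T$ for the vector that agrees with $u$ on $T$ and vanishes elsewhere.

### 2.1. *The geometry of the problem.*

Let $b$ be obtained from $\beta$ by deleting the entries below the noise level. If $b$ were feasible, we would have $\|\hat\beta\|_1\le\|b\|_1$. This would confine $\hat\beta-b$ to a cone on which $X$ is well behaved. However, the deleted entries can together have a large correlation with one column of $X$, so $b$ may be infeasible. This is the obstacle identified in [8], Section 3.1.

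Our observation is that the distance from $b$ to the feasible set never has to be estimated. It is enough that $\|\hat\beta\|_1$ exceeds $\|b\|_1$ by little, and the dual program shows this directly.

### 2.2. *Proof of Theorem* 1.1.

The first lemma assumes nothing about $X$ or $\beta$.

LEMMA 2.1. *If $\|X^*z\|_\infty\le\lambda-\tau$ with $\tau>0$, then for every $b\in\mathbf R^p$,*

$$\|\hat\beta\|_1\le\|b\|_1+\frac{\|X(\beta-b)\|_2^2}{4\tau}.$$

PROOF. The linear program (1.4) has Lagrangian $\|x\|_1+\langle Xw,y-Xx\rangle-\lambda\|w\|_1$. Minimizing over $x$ gives its dual,

$$\max_{w\in\mathbf R^p}\ \langle Xw,y\rangle-\lambda\|w\|_1\quad\text{subject to}\quad\|X^*Xw\|_\infty\le1.$$

When a linear program has a finite optimal value, its dual attains the same value ([12], Chapter 7). Let $w$ be a dual optimum. The dual constraint gives

$$\langle Xw,Xb\rangle\le\|b\|_1\qquad\text{and}\qquad\|Xw\|_2^2\le\|w\|_1.$$

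Substituting $y=Xb+X(\beta-b)+z$, we obtain

$$\begin{aligned}
\|\hat\beta\|_1&=\langle Xw,Xb\rangle+\langle Xw,X(\beta-b)\rangle+\langle w,X^*z\rangle-\lambda\|w\|_1\\
&\le\|b\|_1+\|Xw\|_2\,\|X(\beta-b)\|_2-\tau\|Xw\|_2^2.
\end{aligned}$$

Now use $rs-\tau r^2\le s^2/(4\tau)$. $\square$

The second lemma is an inequality of Cai and Zhang [4], for which we give a direct proof.

LEMMA 2.2. *Let $u$ be $k$-sparse with $1\le k\le S$. Let $v$ vanish on the support of $u$, with $\|v\|_1\le m\sqrt k$ and $\|v\|_\infty\le m/\sqrt k$. Then $|\langle Xu,Xv\rangle|\le\theta m\|u\|_2$.*

PROOF. Let $g$ be $X^*Xu$ with its entries on the support of $u$ set to zero. Let $B$ index the $k$ largest entries of $g$ in magnitude, and put $\nu=\min_{i\in B}|g_i|$. Then

$$|\langle Xu,Xv\rangle|=|\langle g,v\rangle|\le\nu\|v\|_1+\|v\|_\infty\sum_{i\in B}(|g_i|-\nu)\le\frac m{\sqrt k}\|g_B\|_1\le m\|g_B\|_2.$$

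By (1.3), $\|g_B\|_2^2=\langle Xu,Xg_B\rangle\le\theta\|u\|_2\|g_B\|_2$, so $\|g_B\|_2\le\theta\|u\|_2$. $\square$

We turn to the theorem. Note that (1.5) forces $\lambda\ge1$. Put $K=\sum_i\min(\beta_i^2,1)$, and let $k$ be the least positive integer with $k\ge K$. Then $k\le S$ and $k\le1+K$.

Let $T=\{i:|\beta_i|>1\}$ and $b=\beta_T$, so that $|T|+\|\beta-b\|_2^2=K\le k$. Since $\beta-b$ is $S$-sparse, $\|X(\beta-b)\|_2^2\le(1+\delta)k\le2k$. Lemma 2.1 with $\tau=1/\lambda$ therefore gives

$$\|\hat\beta\|_1\le\|b\|_1+\lambda k/2.$$

Write $h=\hat\beta-b$. Because $\|\hat\beta\|_1\ge\|b\|_1-\|h_T\|_1+\|h_{T^c}\|_1$, we get

$$\|h_{T^c}\|_1\le\|h_T\|_1+\lambda k/2.$$

Let $A$ index the $k$ largest entries of $h$ in magnitude. Since $\|h_T\|_1\le\|h_A\|_1$, the last display remains true with $A$ in place of $T$. Setting $m=\|h_A\|_2+\lambda\sqrt k/2$, we have

$$\|h_{A^c}\|_1\le m\sqrt k,\qquad\|h_{A^c}\|_\infty\le m/\sqrt k,\qquad\text{and hence}\qquad\|h_{A^c}\|_2\le m.\tag{2.1}$$

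The feasibility of $\hat\beta$ and (1.5) give $\|X^*X(\hat\beta-\beta)\|_\infty\le2\lambda$. Now expand $h_A=(\hat\beta-\beta)+(\beta-b)-h_{A^c}$:

$$\begin{aligned}
(1-\delta)\|h_A\|_2^2\le\|Xh_A\|_2^2&=\langle h_A,X^*X(\hat\beta-\beta)\rangle+\langle Xh_A,X(\beta-b)\rangle-\langle Xh_A,Xh_{A^c}\rangle\\
&\le\big(2\lambda\sqrt k+(1+\delta)\sqrt k+\theta m\big)\,\|h_A\|_2.
\end{aligned}$$

Here the first term is bounded using $\|h_A\|_1\le\sqrt k\|h_A\|_2$, the second by Cauchy–Schwarz and (1.2), and the third by Lemma 2.2 and (2.1).

Cancel $\|h_A\|_2$ (the resulting inequality is trivial if $h_A=0$) and substitute $\|h_A\|_2=m-\lambda\sqrt k/2$. As $\lambda\ge1$ and $\delta<1$, this yields

$$(1-\delta-\theta)\,m\le\Big(2+(1+\delta)+\frac{1-\delta}2\Big)\lambda\sqrt k\le4\lambda\sqrt k.$$

Finally, (2.1) shows that $\|h\|_2\le\sqrt2\,m$, so

$$\|\hat\beta-\beta\|_2\le\|h\|_2+\|\beta-b\|_2\le\sqrt2\,m+\sqrt k\le\frac{4\sqrt2+1}{1-\delta-\theta}\,\lambda\sqrt k.$$

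Since $4\sqrt2+1<7$ and $k\le1+K$, this proves (1.6). $\square$

### 2.3. *Proof of Theorem* 1.2.

Each entry of $X^*z$ is standard normal. By the union bound, for $s>0$,

$$\mathbf P(\|X^*z\|_\infty>s)<F(s):=\frac{2p\,e^{-s^2/2}}{s\sqrt{2\pi}},\qquad\text{and}\qquad F(\lambda_0)=\frac{\varepsilon}{\sqrt{1+a}}\le\varepsilon.$$

In case (i), $\lambda-\lambda^{-1}\ge\lambda_0$, so (1.5) fails with probability less than $\varepsilon$.

In case (ii), $\lambda_0^2\ge2$. Thus $s=\lambda_0-\lambda_0^{-1}$ satisfies $s\ge\lambda_0/2$ and $s^2\ge\lambda_0^2-2$. Hence (1.5) fails with probability less than $F(s)\le2eF(\lambda_0)\le2e\varepsilon$.

In both cases Theorem 1.1 completes the proof. $\square$

### 2.4. *Refinements.*

The additive term $\sigma^2$ in (1.6) can be dropped at the price of doubling $C^2$. If $K\ge1$, this follows from $1+K\le2K$. If $K<1$, then $\|\beta\|_2^2=K$, and Lemma 2.1 with $b=0$ gives $\|\hat\beta\|_2\le\|\hat\beta\|_1\le\lambda K/2$. Hence $\|\hat\beta-\beta\|_2\le\frac32\lambda\sqrt K$.

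One can also move the threshold. The program (1.4) depends only on the product $\lambda\sigma$, so Theorem 1.1 may be applied to the pair $(\lambda/\rho,\rho\sigma)$ for any $\rho>0$. If $\|X^*z\|_\infty\le(\lambda-\rho^2/\lambda)\sigma$, this gives

$$\|\hat\beta-\beta\|_2^2\le C^2\,\frac{\lambda^2}{\rho^2}\Big(\rho^2\sigma^2+\sum_i\min(\beta_i^2,\rho^2\sigma^2)\Big).$$

For $\lambda=\lambda_p$ with $t<1$ and $\rho=\sqrt{2\log p}$, we have $\lambda-\rho^2/\lambda\ge\lambda_0$. The bound then holds with probability greater than $1-\varepsilon$. This is the threshold at which the proof in [8] is carried out.

## 3. Discussion.

### 3.1. *Comparison with earlier proofs.*

Candès and Tao [8] make the thresholded vector feasible by adding a correction. The correction comes from an infinite series of sparse dual reconstructions, developed in the three results of their Appendix. Two further lemmas, each based on cutting a vector into blocks, control the error.

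The simplest earlier proof that we know of uses the method of Candès and Plan [6]. It was devised for matrices and is applied to vectors in, for example, [3, 11]. One introduces a minimizer $\bar\beta$ of the nonconvex functional

$$b\mapsto\tau^2\|b\|_0+\|X(\beta-b)\|_2^2,$$

where $\|b\|_0$ counts nonzero entries. The proof then has four parts:

1. Show, by a perturbation argument, that $\bar\beta$ is feasible.
2. Bound the sparsity of $\bar\beta$ and its prediction error by comparison with $\beta$ and with the thresholded vector.
3. Apply a separately proved error bound for feasible sparse vectors to $\hat\beta-\bar\beta$.
4. Pass from $X(\bar\beta-\beta)$ to $\bar\beta-\beta$ by a lower isometry bound of order $2S$.

The present proof works with the thresholded vector itself. The nonconvex problem and parts 1, 2 and 4 are replaced by the single computation in Lemma 2.1. The work of part 3 is done in full in Section 2.2, with no decomposition into blocks and no induction.

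This route also explains Theorem 1.2(ii). If the constraint has slack $\tau$, the method of [6] gives a bound proportional to $\lambda^2\sum_i\min(\beta_i^2/\tau^2,1)$. It therefore needs $\tau$ of at least constant order to reach (1.6). In our proof the slack enters only through the excess in Lemma 2.1, which is of order $k/\tau$. An excess of order $\lambda k$ is harmless, so $\tau=1/\lambda$ suffices.

### 3.2. *Connections with other work.*

The condition $\delta_S+\theta_{S,S}<1$ is due to Cai and Zhang [4], who showed that it is sharp for exact recovery. Lemma 2.2, and its use on the $k$ largest entries of the error, come from that paper. The lemma also follows from their representation of a polytope by sparse vectors [5], which is proved by induction. Our proof of it is the classical bound for a fractional knapsack problem.

The error bound for the Dantzig selector in [4] measures the tail of $\beta$ in $\ell_1$, so it does not by itself give (1.6). It can, however, be combined with the method of [6], and we claim no novelty for the weaker hypothesis. Oracle inequalities without the additive $\sigma^2$ appear in [3, 6]. The cone inequality goes back to Donoho and Huo [9], and the choice of $k$ is modeled on [8].

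The dual of (1.4) is well known; see [14] for its use in a stability analysis. We have not found Lemma 2.1 in the literature. Its closest relative is the observation of Bickel, Ritov and Tsybakov [1] that the lasso obeys the Dantzig constraint, and so has $\ell_1$ norm at least $\|\hat\beta\|_1$. Applying that idea to the lasso with noiseless data $X\beta$ and penalty $\tau$ gives another proof of the lemma, with $2\tau$ in place of $4\tau$.

For the lasso itself, comparison with an arbitrary vector is immediate from the definition, and Zhou [15] proves bounds of the type (1.6) by comparison with the largest coefficients of $\beta$. Lemma 2.1 makes such a comparison available for the Dantzig selector. Ye and Zhang [13] give related oracle inequalities for both estimators, for targets with many small entries and at levels below $\sqrt{2\log p}$.

## REFERENCES

[1] Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* **37** 1705–1732.

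[2] Boyd, S. and Vandenberghe, L. (2004). *Convex Optimization.* Cambridge Univ. Press. (Chapter 5 gives background on Lagrangian duality.)

[3] Cai, T. T. and Zhang, A. (2013). Sharp RIP bound for sparse signal and low-rank matrix recovery. *Appl. Comput. Harmon. Anal.* **35** 74–93. arXiv:1302.1236.

[4] Cai, T. T. and Zhang, A. (2013). Compressed sensing and affine rank minimization under restricted isometry. *IEEE Trans. Signal Process.* **61** 3279–3290. arXiv:1304.3531.

[5] Cai, T. T. and Zhang, A. (2014). Sparse representation of a polytope and recovery of sparse signals and low-rank matrices. *IEEE Trans. Inform. Theory* **60** 122–132. arXiv:1306.1154.

[6] Candès, E. J. and Plan, Y. (2011). Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. *IEEE Trans. Inform. Theory* **57** 2342–2359. arXiv:1001.0339.

[7] Candès, E. J. and Tao, T. (2005). Decoding by linear programming. *IEEE Trans. Inform. Theory* **51** 4203–4215.

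[8] Candès, E. J. and Tao, T. (2007). The Dantzig selector: Statistical estimation when $p$ is much larger than $n$. *Ann. Statist.* **35** 2313–2351. arXiv:math/0506081.

[9] Donoho, D. L. and Huo, X. (2001). Uncertainty principles and ideal atomic decomposition. *IEEE Trans. Inform. Theory* **47** 2845–2862.

[10] Donoho, D. L. and Johnstone, I. M. (1994). Ideal spatial adaptation by wavelet shrinkage. *Biometrika* **81** 425–455.

[11] Li, P. and Chen, W. (2018). Signal recovery under mutual incoherence property and oracle inequalities. arXiv:1806.10799.

[12] Schrijver, A. (1986). *Theory of Linear and Integer Programming.* Wiley, Chichester.

[13] Ye, F. and Zhang, C.-H. (2010). Rate minimaxity of the Lasso and Dantzig selector for the $\ell_q$ loss in $\ell_r$ balls. *J. Mach. Learn. Res.* **11** 3519–3540.

[14] Zhao, Y.-B. and Li, D. (2017). A theoretical analysis of sparse recovery stability of Dantzig selector and LASSO. arXiv:1711.03783.

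[15] Zhou, S. (2023). Thresholded Lasso for high dimensional variable selection. arXiv:2309.15355.
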